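# Flexible Quad Tubes with Skew Faces: Complete Classification, and Isogonal Meshes of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the flexible tubes of any length that have quadrilateral cross-sections and rigid quadrilateral faces, at least one of them non-planar. The planar case is Bricard's theorem on flexible octahedra, together with its extension to prisms. We show that one skew face forces every ring of four faces to be a Bennett linkage, and that two such rings can be joined in exactly two ways. Both are given by explicit equations. Up to similarity, the joints form families of dimensions five and six. We also construct, in closed form, flexible isogonal meshes of arbitrary size in both directions, all of whose faces are cut from one hyperbolic paraboloid. As a consequence, a flexible isogonal $m\times n$ torus with skew faces exists if and only if $m$ and $n$ are even ($m,n\ge3$).

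## 1. Introduction

Deployable booms, folding vaults and cellular meta-materials are often assembled from rigid panels and hinges. A designer needs to know which panel shapes allow a motion. For planar quadrilaterals there is a long list of answers. For *skew* (non-planar) quadrilaterals, most published results concern a block of $3\times3$ faces.

This paper treats skew meshes of unbounded size. Our main object is the *quad tube*, a quad mesh on a cylinder with four faces in each ring. It is the thinnest tubular mesh that can move. Its flexibility cannot be read off from its $3\times3$ blocks, because every ring must also stay closed.

### 1.1. Prior work

Two adjacent rings with planar faces lie on a pair of pyramids or prisms with a common base. For two pyramids, the flexible cases are Bricard's three types of octahedra [3]. Nawratil [12, 13] settled the cases with prisms. Planar-faced tubes and toroids are studied in [11, 17]. Flexible $3\times3$ meshes with planar faces go back to Kokotsakis [8] and were classified by Izmestiev [7].

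Sauer [16] asked whether flexible meshes with skew faces exist. Nawratil [14] gave $3\times3$ examples with *isogonal* vertices, at which opposite face angles are equal or supplementary. Aikyn et al. [1] constructed the orthodiagonal involutive family. The classification of skew $3\times3$ meshes is pursued in [9, 10].

The closest work to ours is [15]. There Nawratil asks for the flexible couplings of a Bennett ring with a pyramid, a prism, or a second Bennett ring. For the last case he finds three four-dimensional families.

Our proofs examine the poles of the complexified motion. This idea is due to Connelly [4], and it underlies the bond method of [6].

### 1.2. Our contribution

We answer the questions of [15] in full. A Bennett ring can never be coupled with a pyramid or a prism. Two Bennett rings can be coupled only in the two ways listed in Theorem 4.1. No symmetry or genericity of the dimensions is assumed. Together with [3, 12, 13], this determines all joints of flexible quad tubes.

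We then give flexible isogonal skew meshes with any number of rows and columns, and with a free parameter for every mesh line (Theorem 5.1). They yield closed flexible tori of every possible size (Theorem 5.2).

### 1.3. Overview

Section 2 describes how a cross-section of one ring moves. Section 3 determines when two rings can share a cross-section. Section 4 states the classification and counts parameters. Section 5 contains an example, the large meshes and the tori. One computation is placed in Appendix A.

## 2. Configuration space of a Bennett segment

### 2.1. Notations

A *face* is a rigid body spanned by four vertices, no three of them collinear. The interior edges of a mesh are hinges. A *flexion* is a real-analytic one-parameter family of positions, containing the given one, in which every face moves rigidly and no hinge angle is constant. As in Bricard's theorem, self-intersections are allowed.

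A *tube* consists of a sequence of closed quadrilaterals, its *sections*. Consecutive sections are joined by a ring of four faces, called a *segment*. The lines $a_1,\dots,a_4$ carrying the four hinges of a segment are its *axes*. Indices $j$ are taken modulo 4. *Face $j$* is the face between $a_j$ and $a_{j+1}$.

We use the following classical result.

**Theorem 2.1** (Delassus [5], Bennett [2]). *Suppose that a closed chain of four revolute joints, with distinct consecutive axes, has a motion in which all joints move. Then the axes are concurrent, or parallel, or form a Bennett linkage.*

*In the last case there are points $O_j\in a_j$, unit vectors $e_j$ along $a_j$, and unit vectors $f_j$ orthogonal to $e_j$ and $e_{j+1}$, with the following properties. We have $O_{j+1}-O_j=\kappa\sin\alpha_j\,f_j$, and the rotation about $f_j$ through $\alpha_j$ takes $e_j$ to $e_{j+1}$. Here $\kappa\neq0$, and $\alpha_1=\alpha_3=\alpha$ and $\alpha_2=\alpha_4=\beta$ are distinct numbers in $(0,\pi)$. The angles $\theta_j$ from $f_{j-1}$ to $f_j$ about $e_j$ satisfy*

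$$\theta_3=-\theta_1,\quad \theta_4=-\theta_2,\quad \tan\frac{\theta_1}2=t,\quad \tan\frac{\theta_2}2=\frac Kt,\qquad K=\frac{\sin\frac{\beta+\alpha}2}{\sin\frac{\beta-\alpha}2},$$

*and every $t\in\mathbb{RP}^1$ gives a position.*

We call the three kinds of segments *pyramids*, *prisms* and *Bennett segments*. The faces of the first two kinds are planar. Those of a Bennett segment are skew. Note that $|K|>1$. A Bennett segment is *aligned* if $t\in\{0,\infty\}$.

A section of a Bennett segment has vertices $p_j=O_j+s_je_j$. Put

$$g=\cos\alpha-\cos\beta,\qquad h=\cos\alpha+\cos\beta,\qquad G=\kappa g\ne0,$$

and, for $j=1,2$,

$$d_j=s_j-s_{j+2},\qquad \mu_j=s_j+s_{j+2},\qquad m_j=\kappa^2+s_js_{j+2}.$$

The edges $v_j=p_{j+1}-p_j$ have lengths $l_j>0$ given by

$$l_j^2=\kappa^2\sin^2\alpha_j+s_j^2+s_{j+1}^2-2s_js_{j+1}\cos\alpha_j. \tag{1}$$

Let $X=v_1+v_2$ and $Y=v_2+v_3$ be the diagonals, and let $Z=v_1+v_3$. Write $P=X\cdot X$, $Q=Y\cdot Y$ and $R=Z\cdot Z$. For every closed quadrilateral,

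$$\begin{aligned}2X\cdot Y&=l_2^2+l_4^2-l_1^2-l_3^2, & 2X\cdot Z&=l_1^2+l_4^2-l_2^2-l_3^2,\\ 2Y\cdot Z&=l_3^2+l_4^2-l_1^2-l_2^2, & P+Q+R&=l_1^2+l_2^2+l_3^2+l_4^2.\end{aligned}\tag{2}$$

Thus the side lengths and the pair $(P,Q)$ determine a section up to congruence.

### 2.2. The curve of diagonals

The polynomials

$$N_1=1+t^2,\qquad N_2=K+t^2/K,\qquad T=(K-1/K)\,t$$

are linearly independent. We write $\mathrm i$ for the imaginary unit.

**Lemma 2.2.** *The squared diagonals of a section are*

$$P=d_1^2-G^2+2g\,\frac{m_1N_1-\kappa d_1T}{N_2},\qquad Q=d_2^2-G^2+2g\,\frac{m_2N_2+\kappa d_2T}{N_1}.\tag{3}$$

*Both functions have degree two. The poles of $P$ are $\pm\mathrm iK$, those of $Q$ are $\pm\mathrm i$, and*

$$P(\pm\mathrm i)=(d_1\mp\mathrm iG)^2,\qquad Q(\pm\mathrm iK)=(d_2\mp\mathrm iG)^2.\tag{4}$$

*Let $\Gamma$ be the complex curve traced by $(P,Q)$. If $d_1=d_2=0$, then $Q$ has degree one on $\Gamma$. Otherwise $t\mapsto(P,Q)$ is birational onto $\Gamma$, and $Q$ has degree two on $\Gamma$.*

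*Proof.* Use coordinates in $\mathbb C\times\mathbb R$ with origin $O_1$, first axis $f_4$ and third axis $e_1$. Then

$$p_2=\big(e^{\mathrm i\theta_1}(\kappa-\mathrm is_2)\sin\alpha,\ s_2\cos\alpha\big),\qquad p_4=\big(-(\kappa-\mathrm is_4)\sin\beta,\ s_4\cos\beta\big).$$

It follows that

$$Q=d_2^2-G^2+2m_2(1-\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\theta_1)+2\kappa d_2\sin\alpha\sin\beta\sin\theta_1.$$

The bracket equals $gN_2/N_1$, and $\sin\alpha\sin\beta\sin\theta_1=gT/N_1$. The same computation at $a_2$ gives $P$, with $(\theta_2,m_1,-d_1)$ in place of $(\theta_1,m_2,d_2)$. There the two expressions become $gN_1/N_2$ and $gT/N_2$. This proves (3), and (4) follows by substitution.

No pole cancels, because $m_j^2+\kappa^2d_j^2=(\kappa^2+s_j^2)(\kappa^2+s_{j+2}^2)>0$.

If $d_1=d_2=0$, then $P$ and $Q$ are Möbius functions of $t^2$, so $Q$ has degree one on $\Gamma$. Conversely, suppose the parametrization is not birational. Then $\mathbb C(P)=\mathbb C(P,Q)=\mathbb C(Q)$. Hence $P(\mathrm i)=P(-\mathrm i)$ and $Q(\mathrm iK)=Q(-\mathrm iK)$, and (4) gives $d_1=d_2=0$. ∎

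### 2.3. Balanced and isogonal sections

Put

$$A=2d_1-gd_2,\qquad B=2d_2-gd_1,\qquad C=d_1d_2+2g\kappa^2,$$

$$E=AB-h^2d_1d_2,\qquad F=Ad_2\mu_1^2-2hd_1d_2\mu_1\mu_2+Bd_1\mu_2^2,$$

and define

$$\Phi=CE+gF,\qquad W(t)=d_1m_2N_2-d_2m_1N_1+\kappa d_1d_2T.\tag{5}$$

For a fixed Bennett linkage, $\Phi$ is a quartic polynomial in $s_1,\dots,s_4$.

**Definition 2.3.** A section of a Bennett segment is *balanced* if $s_1=s_3$ and $s_2=s_4$. It is *isogonal* if $d_1d_2\neq0$, $\Phi=0$, and $W$ has negative discriminant.

**Lemma 2.4.** *A balanced section has $l_1=l_3$ and $l_2=l_4$, and it satisfies*

$$(P+G^2)(Q+G^2)=(l_2^2-l_1^2)^2+2G^2(l_1^2+l_2^2)+G^4,\qquad |\det(X,Y,Z)|=|G|\,R.\tag{6}$$

*If the segment is not aligned, then $dQ/dt\neq0$ and $R>0$.*

*Proof.* From (1) we get $l_1=l_3$, $l_2=l_4$ and

$$l_2^2-l_1^2=g(h\kappa^2+2s_1s_2),\qquad l_1^2+l_2^2=\tfrac12\kappa^2(4-g^2-h^2)+2s_1^2+2s_2^2-2hs_1s_2.\tag{7}$$

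So the right side of the first equation in (6) equals $4g^2m_1m_2$. By (3), so does the left side.

By (2) we have $X\cdot Z=Y\cdot Z=0$ and $X\cdot Y=l_2^2-l_1^2$. The first equation in (6) can therefore be written as $PQ-(X\cdot Y)^2=G^2R$. Hence the Gram determinant of $X,Y,Z$ is $G^2R^2$.

Since $Q$ is a Möbius function of $t^2$, its only critical points are $0$ and $\infty$. If $R=0$, then $Z=0$ and $X,Y$ are linearly dependent. The section is then collinear, so $Q$ is extremal and the segment is aligned. ∎

For complex $t$, the dot product is extended bilinearly.

**Lemma 2.5.** *Let $(d_1,d_2)\neq(0,0)$.*

*(a) Suppose that $P$ and $Q$ have finite real values at a non-real point $z$. Then $d_1d_2\neq0$, and $z,\bar z$ are the zeros of $W$.*

*(b) Let $d_1d_2\neq0$ and $W(z)=0$. Then $P(z)$ and $Q(z)$ are finite and real. The Gram matrix of $v_1,\dots,v_4$ at $t=z$ has rank one if and only if $\Phi=0$. In that case there are real numbers $\ell_j=\pm l_j$, unique up to a common sign, such that $v_j\cdot v_k=\ell_j\ell_k$ at $t=z$ for all $j,k$. They satisfy $\sum\ell_j=0$.*

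*Proof.* (a) For suitable real numbers $x,y$, equation (3) gives

$$(P-P(z))N_2=2g(m_1N_1-\kappa d_1T+yN_2),\qquad (Q-Q(z))N_1=2g(m_2N_2+\kappa d_2T+xN_1).$$

These nonzero quadratic polynomials both vanish at $z$ and $\bar z$, so they are proportional. The coefficients of $T$ show that $d_1d_2\neq0$. The other coefficients show that both polynomials are multiples of $W$.

(b) Put

$$P_0=d_1^2-G^2+2gm_2d_1/d_2,\qquad Q_0=d_2^2-G^2+2gm_1d_2/d_1.$$

Then $(P-P_0)N_2=-2gW/d_2$ and $(Q-Q_0)N_1=2gW/d_1$. Since no pole in (3) cancels, $W$ has no zero in common with $N_1N_2$. Hence $P(z)=P_0$ and $Q(z)=Q_0$.

The rank criterion is verified in Appendix A. A real symmetric matrix of rank one with positive diagonal has the form $(\ell_j\ell_k)$. Finally, $\sum v_j=0$ gives $\sum\ell_j=0$. ∎

## 3. Composition of segments to a mechanism

In this section two segments share the section $p_1p_2p_3p_4$. The first is a Bennett segment whose parameter $t$ varies. Primes mark the data of the second.

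### 3.1. Coupling with a pyramid or a prism

**Lemma 3.1.** *If the two segments move together, then the second is a Bennett segment.*

*Proof.* Both diagonals vary, so all four joints of the second segment move. By Theorem 2.1 it remains to exclude pyramids and prisms. In each of these cases we find a relation between $P$ and $Q$ that is quadratic in $Q$, and whose leading coefficient vanishes only for real $P\ge0$.

For a pyramid with apex $O$, put $r_j=p_j-O$. The Gram determinant of $r_1,\dots,r_4$ vanishes. Its only variable entries are $r_1\cdot r_3$ and $r_2\cdot r_4$, which are affine in $P$ and $Q$ respectively. The coefficient of $(r_2\cdot r_4)^2$ is $(r_1\cdot r_3)^2-|r_1|^2|r_3|^2$. It vanishes exactly when $P=(|r_1|\pm|r_3|)^2$.

For a prism with unit direction $e$, the numbers $v_j\cdot e$ are constant. Project the section along $e$. The projections of $X,Y,Z$ have zero Gram determinant. By (2), the coefficient of $Q^2$ in this determinant is $(X\cdot e)^2-P$.

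In either case the relation holds identically in $t$. Divide it by $Q^2$ and let $t\to\mathrm i$. We find that $P(\mathrm i)$ is real and nonnegative. This contradicts (4), because $G\neq0$. ∎

**Lemma 3.2.** *Suppose that the segments move together. If the hinge angle at one edge of the section is constant, then $a_j'=a_j$ for all $j$ throughout the motion.*

*Proof.* Let the angle at $p_jp_{j+1}$ be constant. Then $e_j'$ is fixed relative to face $j$ of the first segment. It has a constant dot product with $v_{j-1}$, which describes an arc of a proper circle about $e_j$. Hence $e_j'=\pm e_j$. In the same way $e'_{j+1}=\pm e_{j+1}$.

The two faces at the edge $p_{j+1}p_{j+2}$ now both contain the line $a_{j+1}$. So the angle at that edge is constant too, and we continue around the section. ∎

### 3.2. Isogonal coupling

Let $u_j$ be a unit vector along $v_j$, and put $c_j=u_{j-1}\cdot u_j$. The function $c_j$ is affine in $Q$ for odd $j$, and affine in $P$ for even $j$. So it has degree two in $t$. Let $\gamma_j$ and $\delta_j$ be the constant angles between $e_j$ and $u_{j-1}$, $u_j$. As $t$ runs through $\mathbb{RP}^1$, the range of $c_j$ is

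$$[\cos(\gamma_j+\delta_j),\ \cos(\gamma_j-\delta_j)].\tag{8}$$

For $\epsilon=\pm1$, let $\rho_j^\epsilon$ be the reflection with normal $n_j^\epsilon=u_j+\epsilon u_{j-1}$. The two normals are orthogonal, and

$$\rho^\epsilon_je_j=e_j-\frac{k_j^\epsilon}{1+\epsilon c_j}\,n_j^\epsilon,\qquad k_j^\epsilon=e_j\cdot n_j^\epsilon=\cos\delta_j+\epsilon\cos\gamma_j.\tag{9}$$

We view (9) as a rational function of $t$, in the frame of face $j-1$ or face $j$ of the first segment.

**Lemma 3.3.** *The constant $k_j^\epsilon$ is nonzero if and only if $1+\epsilon c_j$ has no zero in $\mathbb{RP}^1$. In that case the poles of (9) are exactly the two conjugate zeros of $1+\epsilon c_j$. They are simple, and each residue is a nonzero multiple of the null vector $n_j^\epsilon$.*

*Proof.* The first claim follows from (8). The vector $n_j^\epsilon$ has at most simple poles, located at the poles of $c_j$. These cancel in (9). At a zero of $1+\epsilon c_j$ we have $n_j^\epsilon\cdot n_j^\epsilon=2(1+\epsilon c_j)=0$. Also $n_j^\epsilon\ne0$ there, since $k_j^\epsilon\neq0$. ∎

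**Lemma 3.4.** *Let the section be isogonal, and put $u_j=v_j/\ell_j$ with $\ell_j$ as in Lemma 2.5. Let $a_j'$ be the mirror image of $a_j$ in the plane through $p_j$ orthogonal to $u_j-u_{j-1}$. Then $a_1',\dots,a_4'$ are the axes of a Bennett segment that moves with the first one for all $t\in\mathbb{RP}^1$. All four hinge angles along the section vary.*

*Proof.* Let $z,\bar z$ be the zeros of $W$. At both points $u_j\cdot u_k=1$ for all $j,k$. So they are the two zeros of each function $1-c_j$, and Lemma 3.3 applies to $e_j'=\rho_j^-e_j$.

The reflection $\rho_j^-$ exchanges $u_{j-1}$ and $u_j$. Hence $e_j'$ makes constant angles with both adjacent edges and is parallel to neither. It remains to show that $e_j'\cdot e_{j+1}'$ is constant.

In the frame of face $j$, this rational function can have poles only at $z$ and $\bar z$. At $z$, the vectors $n_j^-$ and $n_{j+1}^-$ are nonzero, null and mutually orthogonal. In $\mathbb C^3$ they are therefore multiples of one null vector $\nu$. Thus

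$$e_k'=\frac{r_k\nu}{t-z}+w_k+O(t-z),\qquad r_k\neq0,\quad k=j,j+1.$$

The identity $e_k'\cdot e_k'=1$ gives $\nu\cdot w_k=0$. Consequently $e_j'\cdot e'_{j+1}$ is regular at $z$, and likewise at $\bar z$. It has no poles, so it is constant.

The edge $p_jp_{j+1}$ and the lines $a_j'$, $a_{j+1}'$ therefore move as a rigid body. The new segment is a Bennett segment by Lemma 3.1. Since $e_j'$ has poles, it is not identically $\pm e_j$. By Lemma 3.2, the hinge angles along the section vary. ∎

### 3.3. Uniqueness of the coupling

**Lemma 3.5.** *Suppose that two Bennett segments with a common section have a flexion. Then either the section is balanced for both, or it is isogonal for the first and the second is the segment of Lemma 3.4.*

*Proof.* The irreducible curves $\Gamma$ and $\Gamma'$ have infinitely many common points, so they coincide. By Lemma 2.2, the section is balanced for both segments or for neither. Assume the latter. Then both parametrizations of $\Gamma$ are birational, so $t'$ is a real Möbius function of $t$.

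*Step 1: the directions $e_j'$.* Take $u_j=v_j/l_j$. The two segments produce the same range (8) of $c_j$. Hence the products $\cos\gamma_j\cos\delta_j$ and $\sin\gamma_j\sin\delta_j$ are the same for both. It follows that $(\cos\gamma_j',\cos\delta_j')$ equals $\pm(\cos\gamma_j,\cos\delta_j)$ or $\pm(\cos\delta_j,\cos\gamma_j)$.

A unit vector is determined by its dot products with $u_{j-1}$ and $u_j$, up to the reflection $-\rho_j^+\rho_j^-$ in their plane. So $\pm e_j'$ is one of $e_j$, $\rho_j^+e_j$, $\rho_j^-e_j$ and $\rho_j^+\rho_j^-e_j$. By analyticity, one choice holds along the whole flexion. Thus

$$\pm e_j'=e_j-\sum_{\epsilon\in\mathcal E_j}\frac{k_j^\epsilon}{1+\epsilon c_j}\,n_j^\epsilon,\qquad \mathcal E_j\subset\{+,-\},\tag{10}$$

where we omit the terms with $k_j^\epsilon=0$. By Lemma 3.3, $e_j'$ has exactly $2|\mathcal E_j|$ poles. They are non-real, and at each of them $c_j=\pm1$.

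*Step 2: the poles are common.* Work in the frame of face $j$ of the first segment. Let $\phi$ be the hinge angle at $p_jp_{j+1}$. Let $\nu,\bar\nu$ be conjugate null vectors orthogonal to $u_j$. Each of $e_j'$ and $e_{j+1}'$ has the form

$$\lambda_0u_j+\lambda e^{\mathrm i\phi}\nu+\bar\lambda e^{-\mathrm i\phi}\bar\nu,$$

with constant coefficients and $\lambda\neq0$. So the two vectors have the same poles, and their residues are parallel.

All four vectors $e'_j$ therefore have the same set of poles. This set is not empty. Otherwise $a_j'=a_j$ for all $j$, and the hinge angles along the section would be constant.

*Step 3: the section is isogonal.* At a common pole $z$ every $c_j$ equals $\pm1$. Hence $P(z)$ and $Q(z)$ are finite and real. By Lemma 2.5(a), $d_1d_2\ne0$ and the poles are precisely the two non-real zeros of $W$. In particular, each $\mathcal E_j$ consists of a single sign $\epsilon_j$.

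The rotations between the frames of the four faces are regular at $z$, because their poles are $\pm\mathrm i$ and $\pm\mathrm iK$. By Step 2, the four vectors $n_j^{\epsilon_j}$ at $t=z$ are nonzero multiples of one null vector $\nu$. Moreover, $u_j\cdot n_j^{\epsilon_j}=1+\epsilon_jc_j=0$ there.

So all four edges lie in the plane $\nu^\perp$, on which the dot product has rank one. Lemma 2.5(b) gives $\Phi=0$, and the section is isogonal.

Finally, $-\epsilon_j=c_j(z)$ is the sign of $\ell_{j-1}\ell_j$. Thus (10) is the reflection described in Lemma 3.4. ∎

## 4. Flexible tubes with skew faces

### 4.1. Classification

During a flexion, a Bennett segment is aligned only at isolated instants. We lose nothing by looking at a tube at some other instant.

**Theorem 4.1.** *Consider a tube with at least one skew face, in a position in which no segment is an aligned Bennett segment. The tube is flexible if and only if all its segments are Bennett segments and every interior section is of one of the following types.*

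* **Type I.** *The section is isogonal for the preceding segment. The axes of the next segment are the mirror images described in Lemma 3.4.*
* **Type II.** *The section is balanced for both adjacent segments, and these segments do not have the same axes.*

*In particular, the faces of a flexible tube are either all planar or all skew.*

*Proof.* Suppose the tube is flexible. By Theorem 2.1, a segment with a skew face is a Bennett segment. By Lemma 3.1, so are its neighbours, and hence all segments.

Apply Lemma 3.5 to an interior section. In the isogonal case the section is of type I. In the balanced case, suppose that the two segments had the same axes. Near the given position, each is determined by $Q$ (Lemma 2.4). They would then keep the same axes, and the hinge angles along the section would be constant. So the section is of type II.

Conversely, assume that the conditions hold. We show that every non-constant analytic motion of one segment extends locally to the next. For type I this is Lemma 3.4.

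For type II we have $R>0$, so the second equation in (6) gives $|G|=|G'|$. Since $dQ'/dt'\neq0$, the equation $Q'(t')=Q(t)$ defines $t'$ as a non-constant analytic function of $t$. The first equation in (6) then gives $P'=P$. So the two sections remain congruent. They are non-planar, and hence remain directly congruent by continuity. The segments can thus be glued for all nearby $t$. The hinge angles along the section vary by Lemma 3.2.

Induction over the segments produces a flexion. ∎

### 4.2. Degrees of freedom and geometric properties

By a *joint* we mean a section together with the axes of its two segments, regarded up to flexion.

**Corollary 4.2.** *Up to similarity, the joints of type I form a family of dimension five, and those of type II a family of dimension six. Flexible tubes with skew faces exist with any number of segments.*

*Proof.* A joint of type I is determined by the seven numbers $\kappa,\alpha,\beta,s_1,\dots,s_4$, subject to $\Phi=0$ and two open conditions. The example in Section 5.1 is a regular point of the hypersurface $\Phi=0$ that satisfies both. Removing the scale leaves five parameters.

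For type II, the first segment and the section depend on $\kappa,\alpha,\beta,s_1,s_2$. Choose $\alpha'$ and $\beta'$. Then $\kappa'=\pm G/g'$. The equations (7) determine $s_1's_2'$ and $s_1'^2+s_2'^2$, so there are finitely many solutions.

Real solutions exist for all $(\alpha',\beta')$ near $(\alpha,\beta)$ when $s_1^2\ne s_2^2$. Indeed, the Jacobian of $(l_1^2,l_2^2)$ with respect to $(s_1,s_2)$ is $4g(s_1^2-s_2^2)$. Starting from a non-aligned position, take $\kappa'$ near $\kappa$, and take $t'$ near $t$ with $Q'=Q$. The two sections are then directly congruent. This gives $5+2-1=6$ parameters.

The construction can be repeated at any other balanced section of the new segment with $s_1'^2\neq s_2'^2$. Each step adds one segment and four parameters. ∎

The two types have the following geometric properties.

1. At a joint of type I all four vertices are isogonal. The side lengths of the section, with suitable signs, add up to zero. The joint moves through the full cycle of its Bennett linkages. It is the skew counterpart of Bricard's third type.
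2. At a joint of type II opposite sides of the section are equal. The volume of the tetrahedron $p_1p_2p_3p_4$ is a constant multiple of the squared distance between the midpoints of its diagonals.

Couplings by a half-turn or by a plane reflection give Bricard's first two types in the planar case. For skew faces they are special cases of types I and II. In particular, this applies to the symmetric families of [15].

## 5. Practical construction

### 5.1. A joint of type I

Take

$$\alpha=\frac\pi3,\qquad\beta=\frac{2\pi}3,\qquad\kappa=\frac1{\sqrt6},\qquad(s_1,s_2,s_3,s_4)=(1,0,0,1).$$

Then $g=1$, $h=0$, $K=2$, $C=-2/3$, $E=-9$ and $F=-6$. Hence $\Phi=0$ and $\partial\Phi/\partial\kappa\neq0$. Also $4W=t^2-\sqrt6\,t+2$ has negative discriminant, so the section is isogonal.

Its signed side lengths are $(3,-1,3,-5)/\sqrt8$. It is thus neither a kite nor a quadrilateral with both pairs of opposite sides equal. Formula (9) gives the second segment, with $e_1'\cdot e_2'=-1/10$.

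### 5.2. Isogonal meshes of arbitrary size

Isogonal vertices also allow meshes that are wide in both directions. Fix $\omega\in(0,\pi)$. The flexion parameter is $\varphi\in(0,\pi-\omega)$. Put

$$\sigma=\sin\varphi,\qquad \tau=\sin(\varphi+\omega).$$

In $\mathbb C\times\mathbb R$, consider the surface

$$H(x,y)=\Big((\tau+\mathrm ix)(\sigma+\mathrm iy),\ x\cos\varphi+y\cos(\varphi+\omega)\Big)$$

and the screw motions

$$S_x(w,\zeta)=\Big(\frac{\tau+\mathrm ix}{\tau-\mathrm ix}\,w,\ \zeta+2x\cos\varphi\Big),\qquad S'_y(w,\zeta)=\Big(\frac{\sigma+\mathrm iy}{\sigma-\mathrm iy}\,w,\ \zeta+2y\cos(\varphi+\omega)\Big).$$

These motions commute, and

$$S_xH(-x,y)=H(x,y),\qquad S'_yH(x,-y)=H(x,y).\tag{11}$$

**Theorem 5.1.** *Let $x_0,\dots,x_m$ and $y_0,\dots,y_n$ be any nonzero real numbers with $x_j+x_{j+1}\neq0$ and $y_k+y_{k+1}\neq0$. Then*

$$p_{jk}=S_{x_0}\cdots S_{x_{j-1}}\,S'_{y_0}\cdots S'_{y_{k-1}}\,H(x_j,y_k)\tag{12}$$

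*is a flexion of a mesh with $m\times n$ faces. All faces are skew and all interior vertices are isogonal. If the $x_j$ and $y_k$ are obtained from fixed positive numbers by a sufficiently small common scaling, the mesh has no self-intersections for $\varphi$ in a given compact interval.*

*Proof.* Put $\mathbf e=(1,0,0)$, $\mathbf u=(0,\sigma,\cos\varphi)$ and $\mathbf v=(0,\tau,\cos(\varphi+\omega))$. Expanding the product gives

$$H(x,y)=(\sigma\tau-xy)\,\mathbf e+x\,\mathbf u+y\,\mathbf v.$$

The unit vectors $\mathbf u,\mathbf v$ are orthogonal to $\mathbf e$ and enclose the angle $\omega$. So $H$ is a hyperbolic paraboloid, and a change of $\varphi$ moves it rigidly.

Let $M_{jk}=S_{x_0}\cdots S_{x_j}S'_{y_0}\cdots S'_{y_k}$. By (11), the vertices of the face $p_{jk}\,p_{j+1,k}\,p_{j+1,k+1}\,p_{j,k+1}$ are

$$M_{jk}H(x,y),\qquad x\in\{-x_j,\,x_{j+1}\},\quad y\in\{-y_k,\,y_{k+1}\}.$$

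Hence every face moves rigidly. Its four vertices span the volume

$$\tfrac16(x_j+x_{j+1})^2(y_k+y_{k+1})^2\sin\omega\neq0,$$

so the face is skew.

The vector $M_{jk}\mathbf e$ is fixed relative to its face. For two adjacent faces, these vectors differ by a rotation through $2\arctan(x_j/\tau)$ or $2\arctan(y_k/\sigma)$. These angles vary with $\varphi$, so no hinge angle is constant.

The rulings at $H(x,y)$ have directions $\mathbf u-y\mathbf e$ and $\mathbf v-x\mathbf e$. The angle between them is unchanged under $(x,y)\mapsto(-x,-y)$. The four corners at $p_{jk}$ lie at the parameters $(\pm x_j,\pm y_k)$, and opposite faces have opposite parameters. So opposite face angles are equal or supplementary.

Finally, replace positive $x_j,y_k$ by $\varepsilon x_j,\varepsilon y_k$, and fill the faces with their paraboloid patches. After a translation and a magnification by $1/\varepsilon$, the mesh converges in $C^1$ on each face to a planar grid of parallelograms. It is therefore embedded for small $\varepsilon$. ∎

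The sequences $x_j$ and $y_k$ may also be infinite. For constant sequences all faces are congruent, and we obtain a skew relative of Kokotsakis's flexible tessellation [8].

### 5.3. Closed meshes

An *$m\times n$ torus* is a quad mesh whose vertices are indexed by $\mathbb Z_m\times\mathbb Z_n$.

**Theorem 5.2.** *Let $m,n\ge3$. A flexible $m\times n$ torus with skew faces and isogonal vertices exists if and only if $m$ and $n$ are even.*

*Proof.* Let $m=2r$ with $r\geq2$. Take the $x_j$ to be periodic, with period

$$(1,2,\dots,r,-1,-2,\dots,-r).$$

This sequence satisfies the hypotheses of Theorem 5.1. Since $S_{-x}=S_x^{-1}$, the product of the motions $S_{x_j}$ over one period is the identity for every $\varphi$. Choose the $y_k$ in the same way. Then (12) is doubly periodic and defines a flexible torus.

Conversely, at an isogonal vertex the half-angle tangents of adjacent moving hinges are related by a real Möbius transformation [14, Section 2]. So in a flexion all half-angle tangents are real Möbius functions of one parameter $t$. As in [6], we represent the rotation at each hinge by a quaternion that is linear in the homogeneous coordinates of $t$. Its norm has no zero on $\mathbb{RP}^1$.

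Around a closed strip of $m$ faces, the rotations compose to the identity. The product of the $m$ quaternions is therefore a real binary form of degree $m$ without real zeros. Hence $m$ is even. The same argument applies to $n$. ∎

## 6. Conclusion

We have determined all flexible quad tubes with a skew face. They are chains of Bennett linkages with two kinds of joints, and flexibility can be checked section by section. We have also shown that isogonal skew meshes exist in every size, and we have found the sizes in which they can close up to tori.

Two limits should be stated. The classification covers tubes with four faces in each ring. For wider meshes, Theorem 5.1 is a construction and not a classification. Also, we do not claim that the tori of Theorem 5.2 are free of self-intersections, and we have not decided whether an embedded flexible quad torus with skew faces exists.

## Appendix A. The rank criterion in Lemma 2.5

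The vectors $X,Y,Z$ span the same space as the edges. So it suffices to examine their Gram matrix at $P=P_0$ and $Q=Q_0$. Let $R_0$ be the corresponding value of $R$, and write $\xi=X\cdot Y$, $\eta=X\cdot Z$, $\chi=Y\cdot Z$. We use $4m_j=4\kappa^2+\mu_j^2-d_j^2$ and

$$\sum l_j^2=\kappa^2(4-g^2-h^2)+\mu_1^2+\mu_2^2+d_1^2+d_2^2-h\mu_1\mu_2-gd_1d_2.$$

Equations (1) and (2) then give

$$\begin{aligned}2d_2P_0&=AC+gd_1\mu_2^2, & 2\xi&=hC+g\mu_1\mu_2,\\ 2d_1Q_0&=BC+gd_2\mu_1^2, & 2\eta&=A\mu_1-hd_1\mu_2,\\ 2gR_0&=\Phi/(d_1d_2)-E, & 2\chi&=hd_2\mu_1-B\mu_2.\end{aligned}$$

Completing the square in $F$ yields $AF=4d_2\eta^2+d_1\mu_2^2E$ and $BF=4d_1\chi^2+d_2\mu_1^2E$. Multiplying out, we obtain

$$\begin{aligned}4d_1d_2(P_0Q_0-\xi^2)&=C\,\Phi,\\ 4d_2(P_0\chi-\xi\eta)&=-\mu_2\,\Phi,\\ 4d_1(Q_0\eta-\xi\chi)&=\mu_1\,\Phi,\\ 4gd_2(P_0R_0-\eta^2)&=(2P_0/d_1-A)\,\Phi,\\ 4gd_1(Q_0R_0-\chi^2)&=(2Q_0/d_2-B)\,\Phi.\end{aligned}$$

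Suppose the rank is one. The first three identities give $C\Phi=\mu_1\Phi=\mu_2\Phi=0$. If $C=\mu_1=\mu_2=0$, then $\Phi=0$ by (5). So $\Phi=0$ in every case.

Conversely, let $\Phi=0$. If $P_0\neq0$, the identities show that the Schur complement of $P_0$ vanishes. The same holds for $Q_0$ if $Q_0\neq0$. If $P_0=Q_0=0$, they give $\xi=\eta=\chi=0$. In each case the rank is at most one. It equals one because the trace $\sum l_j^2$ is positive. ∎

## References

[1] A. Aikyn, Y. Liu, D. A. Lyakhov, F. Rist, H. Pottmann, D. L. Michels, Flexible Kokotsakis meshes with skew faces: generalization of the orthodiagonal involutive type, arXiv:2303.10662.

[2] G. T. Bennett, The skew isogram mechanism, Proc. London Math. Soc. (2) 13 (1914) 151–173.

[3] R. Bricard, Mémoire sur la théorie de l'octaèdre articulé, J. Math. Pures Appl. (5) 3 (1897) 113–148.

[4] R. Connelly, The rigidity of suspensions, J. Differential Geom. 13 (1978) 399–408.

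[5] E. Delassus, Les chaînes articulées fermées et déformables à quatre membres, Bull. Sci. Math. 46 (1922) 283–304.

[6] G. Hegedüs, J. Schicho, H.-P. Schröcker, The theory of bonds: a new method for the analysis of linkages, Mech. Mach. Theory 70 (2013) 407–424.

[7] I. Izmestiev, Classification of flexible Kokotsakis polyhedra with quadrangular base, Int. Math. Res. Not. (2017), no. 3, 715–808.

[8] A. Kokotsakis, Über bewegliche Polyeder, Math. Ann. 107 (1933) 627–647.

[9] Y. Liu, A classification of flexible Kokotsakis polyhedra with reducible quadrilaterals, arXiv:2603.06232.

[10] Y. Liu, Y. Ouyang, D. L. Michels, On the algebraic classification of non-singular flexible Kokotsakis polyhedra, arXiv:2401.14291.

[11] K. Mundilova, K. Sharifmoghaddam, G. Nawratil, Switchable flip-flops from flexible polyhedral doubly quadrilateral toroids, arXiv:2612.00578.

[12] G. Nawratil, Flexible octahedra in the projective extension of the Euclidean 3-space, J. Geom. Graph. 14 (2010) 147–169.

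[13] G. Nawratil, Self-motions of TSSM manipulators with two parallel rotary axes, J. Mechanisms Robotics 3 (2011) 031007.

[14] G. Nawratil, Generalizing continuous flexible Kokotsakis belts of the isogonal type, arXiv:2202.07777; extended version in J. Geom. Graph. 26 (2022) 237–251.

[15] G. Nawratil, Flexible arrangement of two Bennett tubes, arXiv:2507.08356.

[16] R. Sauer, Differenzengeometrie, Springer, 1970.

[17] K. Sharifmoghaddam, R. Maleczek, G. Nawratil, Generalizing rigid-foldable tubular structures of T-hedral type, Mech. Res. Commun. 132 (2023) 104151.
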